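# Locked and Unlocked: A Formula for the Dimension at Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two coupled oscillators reach the border of chaos, the frequencies at which they fail to lock shrink to a fractal set. Its dimension is found numerically to be 0.870 when the underlying circle map has a cubic inflection point. We derive the dimension for an inflection point of order $1+\varepsilon$, with $\varepsilon$ small. It equals $1-\kappa\varepsilon-2\kappa^2\varepsilon^2\log(1/\varepsilon)+O(\varepsilon^2)$, where $\kappa=0.0982\ldots$ is given in closed form. Both coefficients and the error bound are the same for every monotone family of such maps.

---

The clocks that Huygens saw fall into step in 1665 raise a quantitative question: how many choices of natural frequency lead to locking? Jensen and Kadanoff [1] survey the answer given by the map

$$x\mapsto x+t-\frac{K}{2\pi}\sin 2\pi x .$$

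Here $t$ is the bare frequency ratio and $K$ is the coupling. The mean advance per step is the rotation number $\rho(t)$. The motion is locked when $\rho$ is rational and quasiperiodic when it is irrational. At $K=1$ the map acquires a cubic inflection point, and the quasiperiodic values of $t$ form a fractal. Jensen, Bak and Bohr measured its dimension to be $0.870$ and found the same number for other cubic maps [2].

Proofs have lagged behind these measurements. Świątek showed that the set has zero length [3]. For smooth maps with an inflection point of integer order, Graczyk and Świątek placed its Hausdorff dimension in $[1/3,1)$ [4]. Renormalization theory explains universal scaling for cubic maps [5], and in part for orders close to odd integers [6], but it has supplied no formula for the dimension. Alstrøm varied the order $\ell$ numerically and proposed the law $D=\ell^{-1/8}$ [7]. The lower bound of [4] rules this out for large $\ell$. At the other end, Jonker and Rand used $\ell-1$ as a small parameter to study renormalization near a fixed point [8]. A formula for the dimension requires control of all rotation numbers at once, including those close to rationals.

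We obtain that control for $\ell=1+\varepsilon$. Consider maps $f_t$, $t\in\mathbb R$, with $f_t(x+1)=f_t(x)+1$ and

$$f_t'(x)=|2\sin\pi x|^{\varepsilon}\,e^{g(t,x)} .$$

The function $g$ is $C^2$ and need not be small. We assume that $v=\partial_tf_t$ is positive and $C^1$, and that $\rho(t)\to\pm\infty$ as $t\to\pm\infty$. The sine map at $K=1$ is the case $\varepsilon=2$, $g=-\log2$. Let $\Omega$ be the set of $t$ for which $\rho(t)$ is an irrational number in $(0,1)$.

**Theorem.** *There are absolute constants $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and every family as above, the Hausdorff and packing dimensions of $\Omega$ both satisfy*

$$\Big|D-\Big(1-\kappa\varepsilon-2\kappa^2\varepsilon^2\log\frac1\varepsilon\Big)\Big|\le C\varepsilon^2,\qquad \kappa=\frac{3}{\pi^3}\sum_{k\ge1}\frac{\sin(k\pi/3)}{k^2}=0.0982\ldots \tag{1}$$

*The same estimate holds for the upper and lower box dimensions of the part of $\Omega$ in any window (Note A) of sufficiently high level.*

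The shape of the map thus affects the dimension by at most $O(\varepsilon^2)$, while the order of the inflection point enters at first order. The slope at $\ell=1$ is $-0.0982\ldots$, where Alstrøm's law would give $-0.125$. Because of the logarithm, $D$ has no power series in $\varepsilon$.

Before the proof, it helps to see where the constant comes from. Near the rotation number $p/q$, magnify the $q$-th iterate until the spacing of the orbit is one. The iterate then feels a weak singularity at each point of a nearly regular lattice, and the logarithm of its derivative is close to $\varepsilon\log|2\sin\pi x|$. Its graph departs from a translation by $-\varepsilon\Gamma(x)$, where

$$\Gamma(x)=-\int_0^x\log|2\sin\pi u|\,du=\frac1{2\pi}\sum_{k\ge1}\frac{\sin2\pi kx}{k^2}.$$

This Clausen function is odd and periodic, with maximum $\Gamma_*=\Gamma(1/6)$. Locking lasts while the graph meets the diagonal, so each step of the continued fraction expansion loses a proportion of the parameters of order $\varepsilon\Gamma_*$. Dividing the mean loss by the entropy of the expansion gives $\kappa=6\Gamma_*/\pi^2$.

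The second term comes from the rotation numbers closest to each rational. It has a counterpart in number theory. Hensley proved that the numbers whose partial quotients are at most $N$ have dimension $1-6/(\pi^2N)-72\log N/(\pi^4N^2)+O(N^{-2})$ [9]. This agrees with (1) when $N=1/(\varepsilon\Gamma_*)$.

The full proof is in Notes A–H. It adapts three earlier ideas: the cross-ratio bounds of Świątek [3], the recursion that Khanin and Teplinsky draw from commuting return maps [10], and the expression of parameter derivatives through reciprocal lengths in [4].

We have not estimated $\varepsilon_0$, and the theorem does not reach the cubic case, so it does not derive the number $0.870$. It gives the beginning of the curve on which that number lies. Can the expansion be continued far enough to reach $\ell=3$? And can a pair of real oscillators be tuned to show a weak inflection point?

## Notes

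**A. Windows and conventions.** The constants $c$, $C$ and those implied by $O$, $\lesssim$, $\asymp$ are absolute. Constants $C_f$ may depend on the family and on $\varepsilon$. We write $\|x\|$ for the distance to $\mathbb Z$, $\mathcal NF=F''/F'$, and $SF$ for the Schwarzian derivative.

Let $t(p/q)$ be the unique parameter with $f^q(0)=p$. For a word $w=(a_1,\dots,a_n)$ of positive integers, let $p_k/q_k$ be the convergents of the continued fraction $[a_1,\dots,a_n]$. The *window* $W_w$, of *level* $n$, is the closed interval between $t(p_n/q_n)$ and $t\big((p_n+p_{n-1})/(q_n+q_{n-1})\big)$. For $t\in W_w$ and $k\le n$ put

$$G_k=f^{q_k}-p_k,\qquad \theta_k=|q_k\rho-p_k|.$$

Then $\theta_{k-1}=a_{k+1}\theta_k+\theta_{k+1}$ for $k<n$, and $\theta_n\le\theta_{n-1}$. Abbreviate $q=q_n$, $q'=q_{n-1}$, $\theta=\theta_{n-1}>0$, $G=G_n$ and $H=G_{n-1}$.

Let $T_R(x)$ be the interval with endpoints $H^{\pm R}x$, where $R$ is bounded by an absolute constant. Put $d(x)=|T_1(x)|$ and $\Delta=\max d$. When several levels occur we write $d_k$, $T_R^{(k)}$, and so on.

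The map $f^m-k$ moves every point to the right if $m\rho>k$, and to the left if $m\rho<k$. The points $i\rho$, $0\le i<q$, cut the circle into gaps of lengths $\theta$ and $\theta+\theta_n$. Three standard facts follow.

- **(A1)** Neighbouring points of an orbit segment of length $q$ are related by $H$ or $G^{-1}H$. The intervals $T_3(z)$ around its points cover the circle.
- **(A2)** Along an orbit segment of length $O(q)$, the intervals $T_R(z)$ cover each point of the circle $O(1)$ times.
- **(A3)** Any invariant probability $\mu$ gives mass $\theta$ to each half-open interval between $x$ and $Hx$, and $\int|Hx-x|\,d\mu=\theta$.

**B. Bounded geometry.**

**Lemma 1.** *We have $\Delta\to0$ uniformly as $n\to\infty$. There are a level $n_0$, depending on the family, and an absolute $\lambda<1$ such that for $n\ge k\ge n_0$:*

*(a) $d(x')\asymp d(x)$ for $x'\in T_R(x)$;*

*(b) $d_n(x)\lesssim\lambda^{n-k}d_k(x)$;*

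*(c) $\sum_{i<q}\varphi(f^ix)\lesssim1$, where $\varphi(x)=d(x)^2/(\|x\|+d(x))^2$.*

*Proof.* For points $x_1<x_2<x_3<x_4$ spanning an interval $T$, let $\psi$ be the change under $f$ of the logarithm of

$$\mathrm{Cr}=\frac{(x_3-x_1)(x_4-x_2)}{(x_2-x_1)(x_4-x_3)}.$$

The mean of $f'$ over a subinterval of $J$ is at most $e^{C\varepsilon+C_f|J|}$ times its mean over $J$. Hence $\psi\ge-C\varepsilon-C_f|T|$.

If $T$ contains no integer, then

$$\psi=-\iint_{T\times[x_2,x_3]}\Big(\frac{f'(x)f'(y)}{(fx-fy)^2}-\frac1{(x-y)^2}\Big)dx\,dy .$$

Sturm's comparison theorem bounds the integrand above by its value for a map of constant Schwarzian $\sigma\ge\sup_TSf$. That value lies between $\sigma/7$ and $\sigma/5$ when $|\sigma||T|^2\le1$. Since

$$Sf(x)=-\varepsilon(1+\varepsilon/2)\|x\|^{-2}+O(C_f/\|x\|),\tag{2}$$

we get, when $C_f|T|^2\le1$,

$$\psi\ge|T|(x_3-x_2)\big(c\varepsilon/\max\nolimits_T\|x\|^2-C_f\big).\tag{3}$$

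For longer $T$ the first bound gives $\psi\ge-C_f|T|^2$. By (A2), $O(q)$ iterates of a quadruple in $T_R(x)$ therefore lower $\log\mathrm{Cr}$ by at most $C(\varepsilon+C_f\Delta)$.

Let $x^*$ minimize $|Hx-x|$. The quadruple $H^{-1}x^*,x^*,Hx^*,H^2x^*$ has $\mathrm{Cr}\le4$, so its first $O(q)$ backward images have bounded cross-ratio. In each of them, the middle interval is at most a bounded multiple of either neighbour.

By (A1), any $x$ lies, modulo 1, in $T_3(z)$ for some $z=f^{-j}x^*$ with $10q\le j<11q$. The intervals $[H^iz,H^{i+1}z]$, $|i|\le8$, are then mutually comparable. For $x'\in T_1(x)$, the interval $T_1(x')$ contains one of them and is covered by three. This gives (a).

Next, $\theta_{k+3}\le\theta_{k-1}/4$ gives $T_3^{(k+4)}\subset T_1^{(k)}$, and (a) gives $|T_3|\ge(1+c)|T_1|$. Also $T_1^{(k+1)}\subset T_2^{(k)}$. This gives (b).

So far the constants depend on $C_f\Delta$, which is enough to show $\Delta\to0$ uniformly. Choose $n_0$ so that $C_f\Delta^{1/2}\le\varepsilon^2$ at all later levels, for each of the finitely many $C_f$ in these notes. The constants are then absolute.

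For (c), use the quadruple $H^{\pm1}x,H^{\pm3}x$. Now $\psi(x)$ is a continuous coboundary, so $\int\psi\,d\mu=0$. On $T_3(0)$, which has mass at most $7\theta$, we have $\psi\ge-C\varepsilon$. Elsewhere (3) gives $\psi\ge c\varepsilon\varphi-C_fd^2$. Since $\int d\,d\mu=2\theta$, we obtain $\int\varphi\,d\mu\lesssim\theta$. On $T_1(x)$, whose mass is at least $2\theta$, we have $\varphi\asymp\varphi(x)$. Now (A2) gives (c). ∎

**C. Iterates are nearly Möbius.** Let $\delta_j(x)$ be the distance from $x$ to the critical set of $f^j$, and put $L(x)=|Hx-x|$.

**Lemma 2.** *Let $n\ge n_0$ and $0\le j\le q$, and fix a point $x_0$, with $d=d(x_0)$. There is a Möbius map $M$ with $M(x_0)=f^j(x_0)$ such that, on $T_R(x_0)$, we have $M'\asymp d(f^jx_0)/d$ and*

$$\log(f^j)'=\log M'+\varepsilon\log\min(1,\delta_j/d)+O(\varepsilon).$$

*Where $\delta_j\gtrsim d$, we have $|Sf^j|\lesssim\varepsilon/d^2$. Moreover $L\asymp d$.*

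*Proof.* Rescale each $T_R(f^ix_0)$ to $[0,1]$. Call $i$ *bad* if $T_{R+2}(f^ix_0)$ contains an integer. By (A2) there are $O(1)$ bad times. At each of them, $\log f'=\text{const}+\varepsilon\log(\|x\|/d(0))+O(\varepsilon)$.

Consider a block of consecutive good times. Suppose its shorter initial compositions have distortion at most $C_0$. The chain rule for $S$, with (2) and Lemma 1(c), bounds the Schwarzian of the block by $O(C_0^2\varepsilon)$. The block is therefore a Möbius self-map of $[0,1]$ composed with a map that is $O(C_0^2\varepsilon)$-close to the identity in $C^2$. The marked orbit point and its image both stay a definite distance from the endpoints, so the Möbius factor has absolutely bounded distortion. For a suitable absolute $C_0$ and small $\varepsilon$, this closes an induction on the length of the block.

Composing the $O(1)$ blocks and bad steps gives

$$\log(f^j)'(x)=\log M'(x)+\varepsilon\sum_{i<j,\ i\text{ bad}}\log\frac{\|f^ix\|}{d(0)}+O(\varepsilon).$$

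It also shows that the rescaled iterates are uniformly bi-Hölder.

Let $F=f^m-k$ with $0<m<q$. Since $|m\rho-k|\ge\theta$, the point $F^3x$ lies outside $T_2(x)$. Hölder continuity then forces $|Fx-x|\gtrsim d(x)$. Thus $L\asymp d$, and distinct critical points of $G$ are at distance $\gtrsim d$.

For bad $i$, let $c_i\in T_{R+2}(x_0)$ be the point that $f^i$ sends to an integer. By this separation, and the last display with a larger $R$, the rescaled $f^i$ is bi-Lipschitz near $c_i$. The $i$-th term of the sum is therefore $\log\min(1,|x-c_i|/d)+O(1)$, and the whole sum is $\log\min(1,\delta_j/d)+O(1)$. The bound on $Sf^j$ follows from the chain rule, (2) and Lemma 1(c). ∎

**D. Iterates are nearly affine.** Put $s(x)=|Gx-x|/L(x)$ and

$$\Lambda_k=1+\log\min(a_k,1/\varepsilon),\qquad \eta=\eta_w=\varepsilon\sum_{k\le n}\lambda^{n-k}\Lambda_k .$$

Then $\varepsilon\le\eta\lesssim\varepsilon\log(1/\varepsilon)$. From now on $n\ge n_1$, where $\lambda^{n_1-n_0}\le\varepsilon$.

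**Lemma 3.** *For $x\in T_R(x_0)$ and $0\le j\le q$,*

$$L(x)=L(x_0)e^{O(\eta)},\tag{4}$$

$$\log G'(x)=\varepsilon\log\min\big(1,\delta_q(x)/L(x_0)\big)+O(\varepsilon+\eta s(x_0)),\tag{5}$$

$$\log(f^j)'(x)=\log\frac{L(f^jx_0)}{L(x_0)}+\varepsilon\log\min\big(1,\delta_j(x)/L(x_0)\big)+O(\eta).\tag{6}$$

*If $\delta_j(x_0)\gtrsim L(x_0)$, then $|\mathcal Nf^j(x_0)|\lesssim\eta/L(x_0)$.*

*Proof.* Place the origin at $x_0$. Write the Möbius map of Lemma 2 for $G_k$, at level $k$, as

$$M_k(\xi)=\frac{(1+B_k)\xi+A_k}{1-E_k\xi},\qquad A_k=G_kx_0-x_0 .$$

The numbers $A_k/d_k$, $B_k$ and $d_kE_k$ are bounded, and $|A_{k-1}|\asymp d_k$.

Let $\tilde M$ be a Möbius map with coefficients $A_{k-1},\tilde B,\tilde E$ and with $\tilde M'\asymp1$. Suppose it lies within $e\,d_k$ of $G_{k-1}$ on $T^{(k)}_R(x_0)$, where $e\ge\varepsilon$ is small. Since $G_k$ and $G_{k-1}$ commute, $M_k\tilde M$ and $\tilde MM_k$ agree to $O(e)$ in units of $d_k$. Their matrices have equal determinants and positive lower right entries, so the matrices also agree to $O(e)$. The right-hand column of the commutator gives

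$$B_k=\frac{A_k}{A_{k-1}}\tilde B+O(e),\qquad E_k=\frac{A_k}{A_{k-1}}\tilde E+O(e/d_k).\tag{7}$$

First take $\tilde M$ from Lemma 2 at level $k$, so that $e\asymp\varepsilon$. We obtain

$$\log G_k'=\varepsilon\log\min(1,\delta_{q_k}/d_k)+O(\varepsilon+s_k(x_0))\quad\text{on }T_R^{(k)}(x_0).$$

Apply this at a critical point $z$ of $G_k$, with $k<n$. If $s_k(z)\le\varepsilon$, then $G_k'\le1-\varepsilon/2$ within distance $c\,d_k$ of $z$. Since $G_k-\mathrm{id}$ has no zero, this forces $s_k(z)\gtrsim\varepsilon$. In either case it follows that $|G_k-\mathrm{id}|\lesssim s_k(z)d_k$ throughout $T^{(k)}_R(z)$. But $a_{k+1}+2$ steps of $G_k$ carry $z$ past $G_{k-1}^{-1}z$. Hence

$$s_k(z)\gtrsim\max(\varepsilon,1/a_{k+1}).\tag{8}$$

Apply (8) to the critical point of $G_{k-1}$ nearest to $x_0$. With Lemma 1(a), it gives $\delta_{q_{k-1}}(x_0)+d_k(x_0)\gtrsim e^{-\Lambda_k}d_{k-1}(x_0)$. Consequently

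$$\text{the mean of }\log^+(d_{k-1}/\delta_{q_{k-1}})\text{ over }T_R^{(k)}(x_0)\text{ is }O(\Lambda_k).\tag{9}$$

We may therefore also take $\tilde M=M_{k-1}$ in (7), with $e\asymp\varepsilon\Lambda_k$. Iterating and using Lemma 1(b), we get

$$|B_{n-1}|+d_{n-1}|E_{n-1}|\lesssim\varepsilon\sum_{n_0<k<n}\Lambda_k\frac{d_n}{d_{k+1}}+\frac{d_n}{d_{n_0+1}}\lesssim\eta .$$

Together with (9), this puts $H$ within $O(\eta d)$ of a translation on $T_R(x_0)$, which is (4).

The level-$n$ approximant of $H$ therefore has $|\tilde B|+d|\tilde E|\lesssim\eta$. Inserting it in (7), with $e\asymp\varepsilon$, gives (5).

By (4), the triple $H^{-1}x_0,x_0,Hx_0$ and its image under $f^j$ are both equally spaced up to relative error $O(\eta)$. So the map $M$ of Lemma 2 is affine up to that error, which gives (6).

Finally, $u=((f^j)')^{-1/2}$ solves $u''=-\frac12(Sf^j)u$. If $\delta_j(x_0)\gtrsim L(x_0)$, then $u$ is constant up to relative error $O(\eta)$ on an interval of length $\asymp L(x_0)$ around $x_0$. Interpolation bounds $u'/u$, and hence $\mathcal Nf^j$. ∎

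**E. Dependence on the parameter.** We describe even $n$; the odd case is its mirror image. Then $W=W_w=[t_0,t_1]$ and $G(0)\ge0>H(0)$. We have $G(0)=0$ at $t_0$ and $GH(0)=0$ at $t_1$. The critical points of $G$ adjacent to $0$ are $H^{-1}(0)$ and $HG^{-1}(0)\le H(0)$.

From here on $x_j=f^j(0)$, a dot denotes $d/dt$, and $s=s(0)$. Put

$$y=y_w=\frac{\dot x_{q'}}{\dot x_q}\Big|_{t_0},\qquad Z_m=\sum_{j=1}^m\frac{v(x_{j-1})}{L(x_j)},\qquad\sigma(t)=\frac{t-t_0}{|W|}.$$

**Lemma 4.** *For $1\le m\le q$ we have $\dot x_m=L(x_m)Z_me^{O(\eta)}$. Both $\dot x_q$ and $\dot x_{q'}$ are constant on $W$ up to factors $e^{O(\eta)}$. Moreover $0<y\le2$, and*

$$|W|=\frac{L(0)}{(1+y)\dot x_q}\Big|_{t_0}e^{O(\eta)},\qquad\sigma(t)=\frac{(1+y)s}{1+ys}\,e^{O(\eta)}.\tag{10}$$

*Proof.* We have $\dot x_m=\sum_{j=1}^mv(x_{j-1})(f^{m-j})'(x_j)$. For $j\ge1$, the critical points of $f^{m-j}$ are $f^j$-images of non-integer critical points of $G$. So $\delta_{m-j}(x_j)\gtrsim L(x_j)$, and (6) gives the first claim. In particular $y\le e^{O(\eta)}$.

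Differentiating and exchanging two sums gives

$$\frac d{dt}\log(f^{m-j})'(x_j)=\dot x_j\,\mathcal Nf^{m-j}(x_j)+\sum_{j<k<m}v(x_{k-1})\,\mathcal Nf^{m-k}(x_k)+O(C_fq).$$

By Lemma 3 the first two terms are $O(\eta Z_q)$. Since $\sum_jL(x_j)\lesssim1$, we have $Z_q\ge q^2/C_f$, and $q\gtrsim1/\Delta$ by (A1). Hence the last term is $O(\varepsilon Z_q)$, and so is $\frac d{dt}\log v(x_{j-1})$. Thus $|\frac d{dt}\log\dot x_m|\lesssim\eta Z_q$.

The length $L(0)$ decreases with $t$, so

$$\int_WZ_q\,dt\lesssim\int_W\frac{\dot x_q}{L(0)}\,dt\le s|_{t_1}=e^{O(\eta)}.$$

This proves the second claim. It follows that

$$G(0)=\dot x_q|_{t_0}(t-t_0)e^{O(\eta)},\qquad L(0)|_{t_0}=L(0)+yG(0)e^{O(\eta)}.$$

These relations, with $s|_{t_1}=e^{O(\eta)}$, give (10). ∎

**F. The Clausen profile.** Near the origin, measure lengths in units of $L(0)$, and put $U(x)=G(x)-x$.

**Lemma 5.** *For $t\in W$ and $|x|\le3/4$,*

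$$U(x)=s-\varepsilon\Gamma(x)+O(\omega),\qquad\omega=\eta(s+\varepsilon).$$

*Proof.* If $s\ge c$, this follows from (5), so assume that $s$ is small.

Write $G=\Phi\circ\Pi$, where $\Pi$ is an affine rescaling of $f$ with $\Pi(0)=0$ and $\Pi'(x)=|x|^\varepsilon e^{O(\varepsilon^2)}$. Then $\Pi(x)=x+O(\varepsilon)$, and $\Phi$ is $C^3$ on $[-0.8,0.8]$. By (5), $\log\Phi'=O(\varepsilon+\eta s)$.

The chain rule, (2), (6) and Lemma 1(c) give

$$S\Phi(\Pi x)=-\varepsilon\sum_{j=1}^{q-1}\frac{L(x_j)^2}{\|f^jx\|^2}+O(\varepsilon\eta)=O(\varepsilon).\tag{11}$$

Here the remainder in (2) contributes at most $C_f\Delta^{1/2}$, by the Cauchy–Schwarz inequality. Interpolation gives $\mathcal N\Phi=O(\varepsilon+\eta s)$. Hence $(\log\Phi')''=S\Phi+O(\omega)$.

List the points $x_j$ modulo 1, $0\le j<q$, in increasing order as $z_m\in(-\frac12,\frac12]$, with $z_0=0$. Put $\xi_m=z_m/L(z_m)$. By (6), $s(z_m)\lesssim s$. So (A1) and (4) give

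$$z_{m+1}-z_m=L(z_m)(1+O(\eta+s)),\qquad L(z_{m+1})=L(z_m)e^{O(\eta)}.$$

It follows that $\xi_m=m(1+O(\eta|m|+s))$ and $|\xi_m|\gtrsim|m|$ for $|m|\le1/\eta$. For all other $m$ we have $|\xi_m|\gtrsim1/\eta$. Also $\sum_{m\ne0}\xi_m^{-2}\lesssim1$, by Lemma 1(c).

By (6), the terms of the sum in (11) are $(\xi_m+x+O(\eta))^{-2}$, apart from $O(1)$ negligible terms near $\pm\frac12$. The estimates on $\xi_m$ give

$$\sum_{m\ne0}\big[(\xi_m+x)^{-2}-\xi_m^{-2}\big]=\sum_{m\in\mathbb Z\setminus\{0\}}\big[(m+x)^{-2}-m^{-2}\big]+O(\eta+s).$$

Indeed, a term with $|m|\le1/\eta$ is in error by $O((\eta|m|+s)/|m|^3)$, and both tails are $O(\eta)$.

Now $\sum_{m\neq0}(m+x)^{-2}=-(\log(\sin\pi x/x))''$. Integrating twice and composing with $\Pi$, we get

$$\log G'(x)=\varepsilon\log|2\sin\pi x|+Q(x)+O(\omega),$$

where $Q$ is a quadratic polynomial with coefficients $O(\varepsilon+\eta s)$. Hence

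$$U(x)=s-\varepsilon\Gamma(x)+\int_0^xQ+O(\omega).$$

It remains to remove $Q$. For $0.3\le x\le0.7$, commutation and (6) give

$$U(Hx)=H(Gx)-H(x)=U(x)e^{O(\eta)}.$$

Also $Hx=x-1+O(\eta)$, $|U|\lesssim s+\varepsilon$, and $U'=O(\varepsilon+\eta s)$ near $x-1$. Therefore $U(x-1)=U(x)+O(\omega)$. Since $\Gamma$ is periodic, $\int_{x-1}^xQ=O(\omega)$ on this interval. This averaging operator is invertible on quadratic polynomials, so $Q=O(\omega)$. ∎

**G. Dividing a window.** Let $t^{(a)}=t\big((ap_n+p_{n-1})/(aq+q')\big)$. The children of $W$ are $W_{wa}=[t^{(a+1)},t^{(a)}]$. They fill $W$ except for the *hole* $[t_0,t^{(\infty)}]$, on which $\rho=p_n/q_n$. Put

$$\sigma_a=\sigma(t^{(a)}),\qquad r_a=\sigma_a-\sigma_{a+1},\qquad\gamma=\sigma(t^{(\infty)}),$$

$$P_a(y)=\frac{1+y}{(a+y)(a+1+y)}.$$

Let $N=\lfloor c/\varepsilon\rfloor$, with $c$ small.

**Lemma 6.** *We have*

$$\gamma=\varepsilon\Gamma_*(1+y)(1+O(\eta)),\tag{12}$$

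$$r_a\le\min(3/4,\,C/a^2),\qquad y_{wa}\lesssim1/a\qquad(a\ge1),\tag{13}$$

$$r_a/P_a(y)=1+O(\eta+\varepsilon a),\qquad(a+y)y_{wa}=1+O(\eta+\varepsilon a)\qquad(a\le N),\tag{14}$$

$$\sum_{a\le N}\frac1a\Big|\sigma_a-\frac{1+y}{a+y}\Big|\lesssim\eta.\tag{15}$$

*Proof.* At $t^{(\infty)}$ the function $U$ is nonnegative and has a zero. Its zero set is $H$-invariant, so it meets $[-\frac34,\frac34]$. Lemma 5 gives $s=\varepsilon\Gamma_*(1+O(\eta))$, and (10) gives (12).

Now take $t=t^{(a)}$. Write $y'=y_{wa}$ and $\eta'=\eta_{wa}$, so that $\eta\lesssim\eta'\lesssim\eta+\varepsilon(1+\log a)$. The child has return maps $G^aH$ and $G$, and its length function is $U$. Apply (10) to the child and use $G(0)=\dot x_q(t-t_0)e^{O(\eta)}$. This gives

$$r_a=\sigma_a\frac{y'}{1+y'}e^{O(\eta')}.\tag{16}$$

Averaging (6) over $[x,Gx]$, and using (9) at level $n+1$, gives

$$s(f^ix)=s(x)e^{O(\eta')}\qquad(0\le i\le q).\tag{17}$$

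Let $\zeta_b=G^bH(0)$, so that $\zeta_0=-1$ and $\zeta_a=0$. The orbit $x_1,\dots,x_{aq+q'}$ consists of $x_1,\dots,x_{q'}$ and the points $f^i\zeta_b$ with $1\le i\le q$, $0\le b<a$. Split the child's sum $Z$ in this way. Lemma 4, (4) and (17) give

$$\frac1{y'}=e^{O(\eta')}\Big(y+\sum_{b<a}\frac{s}{U(\zeta_b)}\Big),\qquad\text{where}\quad\sum_{b<a}U(\zeta_b)=1.\tag{18}$$

By the Cauchy–Schwarz inequality, $1/y'\gtrsim a^2s$. Since $\sigma_a\lesssim s$, (16) gives $r_a\lesssim a^{-2}$. Since $s\gtrsim1/a$ by (8), we also get $y'\lesssim1/a$.

Let $a\le N$. By (5), $U=s+O(\varepsilon+\eta s)$ on $[-1,0]$. So $s$ and every $U(\zeta_b)$ equal $a^{-1}(1+O(\eta+\varepsilon a))$. Now (10), (16) and (18) give (14). Since $P_a\le1/2$, this also completes (13).

For (15), note that $\zeta_b=-1+b/a+O(\eta+\varepsilon a)$. Apply Lemma 5 at $\zeta_b$ if $\zeta_b\ge-\frac34$. Otherwise apply it at $H^{-1}\zeta_b$, and transfer the result by (4) and (17). As $\Gamma$ is periodic and Hölder of exponent $\frac12$,

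$$U(\zeta_b)=s-\varepsilon\Gamma(b/a)+O(e_a),\qquad e_a=\eta'/a+\varepsilon(\eta+\varepsilon a)^{1/2}.$$

Because $\Gamma$ is odd and periodic, $\sum_{b<a}\Gamma(b/a)=0$. Summing over $b$ therefore gives $s=1/a+O(e_a)$. By (10), $\sigma_a=(1+y)/(a+y)+O(e_a)$. Finally, $\sum_{a\le N}e_a/a\lesssim\eta$. ∎

**H. Proof of the theorem.** Let $h(y)=-\sum_aP_a(y)\log P_a(y)$. We first show that

$$-\sum_ar_a\log r_a=h(y)-2\gamma\log(1/\varepsilon)+O(\eta).\tag{19}$$

We have $0\le r\log(r/P)-(r-P)\le(r-P)^2/P$, and $\sum(r_a-P_a)=-\gamma$. So (13) and (14) give $\sum r_a\log(r_a/P_a)=O(\eta)$.

To evaluate $\sum(r_a-P_a)\log(1/P_a)$, sum by parts. The tails are

$$\sum_{b\ge a}(r_b-P_b)=\sigma_a-\frac{1+y}{a+y}-\gamma,$$

and they are $O(1/a)$ by (13). Also $\log(P_{a-1}/P_a)=2/a+O(a^{-2})$. By (15), the terms with $a\le N$ contribute $-2\gamma\log N+O(\eta)$. The remaining terms contribute $O(\varepsilon)$. This proves (19).

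Define

$$\beta=\frac{\kappa\varepsilon}{1-2\kappa\varepsilon\log(1/\varepsilon)},\qquad\chi(y)=\beta h(y)-\varepsilon\Gamma_*\big(1+2\beta\log(1/\varepsilon)\big)(1+y).$$

Expand in $\beta$, using (13) to bound the remainder. Then (12) and (19) give

$$\sum_ar_a^{1-\beta}=1+\chi(y)+O(\varepsilon\eta).\tag{20}$$

The operator $\mathcal Pu(y)=\sum_aP_a(y)\,u(1/(a+y))$ preserves means with respect to the Gauss measure $dy/((1+y)\log2)$ on $[0,1]$. We use the classical Gauss–Kuzmin–Lévy estimate [11]: there is $\vartheta<1$ such that $\|(\mathcal P^ku)'\|_\infty\le C\vartheta^k\|u'\|_\infty$ for all $u\in C^1[0,1]$.

The Gauss mean of $1+y$ is $1/\log2$. With $\tilde y=1/(a+y)$ we have

$$-\log P_a(y)=-2\log\tilde y+\log(1+\tilde y)-\log(1+y),$$

so the mean of $h$ is that of $-2\log y$, namely $\pi^2/(6\log2)$. Since $\kappa=6\Gamma_*/\pi^2$, our choice of $\beta$ gives $\chi$ mean zero.

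Hence $u-\mathcal Pu=\chi$ has a solution with $u(0)=0$ and $\|u'\|_\infty\lesssim\varepsilon$. The equation itself extends $u$ to $[0,2]$. Since $|u(y)|\lesssim\varepsilon y$, (13) and (14) give $\sum_ar_au(y_{wa})=\mathcal Pu(y)+O(\varepsilon\eta)$. Combining this with (20),

$$\sum_ar_a^{1-\beta}e^{u(y_{wa})}=e^{u(y_w)+O(\varepsilon\eta_w)}.\tag{21}$$

Fix a window $W_0$ of level at least $n_1$. Give it mass one, and divide the mass of each window among its children in proportion to the terms of (21). Call the resulting measure $\nu$.

Along any chain of windows, $\sum\eta\lesssim\varepsilon\sum\Lambda_k$. By (13), each new $\Lambda_k$ is at most $C\log(1/r_{a_k})$. The accumulated errors in (21) therefore change the exponent by only $O(\varepsilon^2)$. For every descendant $W$ of $W_0$,

$$C_0^{-1}|W|^{1-\beta+C\varepsilon^2}\le\nu(W)\le C_0|W|^{1-\beta-C\varepsilon^2},\tag{22}$$

where $C_0$ now depends on $W_0$.

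*Upper bound.* Let $1-\beta+C\varepsilon^2<\alpha<1$. Window lengths decrease geometrically with the level, so (22) gives $\sum|W|^\alpha<\infty$ over all descendants. In particular $\Omega\cap W_0$ has zero length. Up to a countable set, the rest of $W_0$ consists of the holes of these windows. The $r$-neighbourhood of $\Omega\cap W_0$ thus has length at most

$$2r+\sum_W\min(|W|,2r)\le\text{const}\cdot r^{1-\alpha}.$$

Its upper box dimension is therefore at most $\alpha$.

*Lower bound.* Discard every child with $r_a<\varepsilon^{10}$. By (13), this changes the sum in (21) by at most $C\varepsilon^{5/2}\sum r_a^{3/4-\beta}=O(\varepsilon^{5/2})$. So (22) also holds for the measure built on the retained windows. That measure is carried by $\Omega$, since an infinite chain of windows determines an infinite continued fraction.

An interval of small length $r$ meets at most $\varepsilon^{-10}+2$ maximal retained windows of length at most $r$. Its mass is therefore at most $\text{const}\cdot r^{1-\beta-C\varepsilon^2}$. The mass distribution principle [12] gives $\dim_H(\Omega\cap W_0)\ge1-\beta-C\varepsilon^2$.

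Countably many windows of level $n_1$ cover $\Omega$, so both bounds pass to its Hausdorff and packing dimensions. Since $\beta=\kappa\varepsilon+2\kappa^2\varepsilon^2\log(1/\varepsilon)+O(\varepsilon^2)$, this proves (1). ∎

## References

[1] M. H. Jensen and L. P. Kadanoff, *Global and Local: Synchronization and Emergence*, arXiv:1201.0476 (2012).

[2] M. H. Jensen, P. Bak and T. Bohr, Phys. Rev. Lett. **50**, 1637 (1983); Phys. Rev. A **30**, 1960 (1984).

[3] G. Świątek, *Rational rotation numbers for maps of the circle*, Commun. Math. Phys. **119**, 109 (1988).

[4] J. Graczyk and G. Świątek, *Critical circle maps near bifurcation*, Commun. Math. Phys. **176**, 227 (1996).

[5] M. Yampolsky, *Renormalization horseshoe for critical circle maps*, Commun. Math. Phys. **240**, 75 (2003).

[6] I. Gorbovickis and M. Yampolsky, *Rigidity, universality, and hyperbolicity of renormalization for critical circle maps with non-integer exponents*, arXiv:1505.00686.

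[7] P. Alstrøm, *Map dependence of the fractal dimension deduced from iterations of circle maps*, Commun. Math. Phys. **104**, 581 (1986).

[8] L. Jonker and D. Rand, *Universal properties of maps of the circle with ε-singularities*, Commun. Math. Phys. **90**, 273 (1983).

[9] D. Hensley, *Continued fraction Cantor sets, Hausdorff dimension, and functional analysis*, J. Number Theory **40**, 336 (1992).

[10] K. Khanin and A. Teplinsky, *Herman's theory revisited*, Invent. Math. **178**, 333 (2009).

[11] E. Wirsing, Acta Arith. **24**, 507 (1974); M. Iosifescu and C. Kraaikamp, *Metrical Theory of Continued Fractions* (Kluwer, 2002), Chapter 2.

[12] K. Falconer, *Fractal Geometry* (Wiley, 1990), Chapters 3 and 4.
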